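# Short Certificates for Inexpressibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** When no deterministic automaton of a given class recognizes a language of infinite words, this can be certified by a *refuter*: a finite-state strategy that defeats all automata in the class. Kupferman and Sickert construct refuters by determinization. Their bounds are exponential in Büchi automata for the language and its complement, and doubly exponential in an LTL formula. We remove one exponential from both bounds, for every class in their framework, and for separation as well as recognition. For parity automata with $p$ colors, the worst-case size of a smallest refuter for $N$-state Büchi automata is $\Theta(N^{p(p+1)/2})$. For an LTL formula $\varphi$ it is $2^{\Theta(|\varphi|)}$, which answers a question they left open. We also show that membership of an LTL formula in any fixed class is PSPACE-complete. For deterministic Büchi automata, this closes the gap between PSPACE and EXPSPACE left by Kupferman and Vardi.

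## 1 Introduction

Many algorithms in verification and synthesis need a specification in the form of a deterministic automaton on infinite words, and they benefit from a simple acceptance condition. A simple condition is not always available. Deterministic Büchi automata (DBWs) do not recognize all $\omega$-regular languages [Lan69], and the number of colors in deterministic parity automata (DPWs) induces a strict hierarchy, the *Mostowski hierarchy* [Wag79]. Classes of this kind also underlie the classification of temporal properties in [MP90].

Kupferman and Sickert [KS21] showed how to certify that a language $L$ lies outside such a class. In their game, Prover announces the annotations of a run, such as its colors, and Refuter answers with the letters of an input word. A *refuter* is a transducer that always makes Prover's verdict wrong. For the parity classes, a refuter can be condensed to a tuple of finite words, called a *certificate*. The approach extends to the *separation* of two languages. Related games have since been used for bounds on the size of automata [KLS21] and for the separation of tree languages [CS21].

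A certificate is useful only if it is small. Given nondeterministic Büchi automata (NBWs) with $n$ and $m$ states for $L$ and its complement, Theorem 2 of [KS21] gives a DBW-refuter with
$$\min\{2\cdot(1.65n)^n,\ 2\cdot(1.65m)^m\}$$
states. For formulas of linear temporal logic (LTL), the bound in [KS21] is doubly exponential, and the tight bound is left open.

The decision problem has a similar gap. Kupferman and Vardi [KV05] showed that deciding whether an LTL formula is DBW-recognizable is PSPACE-hard and in EXPSPACE. Recent work on the common fragment of LTL and CTL with past inherits these two bounds [BDMMP26].

In this paper we close both gaps. The idea is to use determinacy only to learn that *some* refuter exists. We run the two NBWs on its outputs, and find a bounded number of states and paths that already explain why it wins. The words that label these paths can then be shortened independently of each other.

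**Example 1.** For DBWs, three states suffice: states $r$ and $q$ of the NBW for $L$, and a state $s$ of the NBW for its complement. They are connected by three words:

- $x$ leads from initial states to each of $r$, $q$, and $s$.
- $x_0$ labels a cycle at each of the three states, and the cycle at $q$ is accepting.
- $x_1$ labels a cycle at $r$, an accepting cycle at $s$, and a path from $r$ to $q$.

Consider a word in $x\cdot(x_0+x_1)^\omega$. If it uses $x_1$ infinitely often, it is accepted through $s$. Otherwise, it is accepted by a run that waits in $r$ and moves to $q$ on the last $x_1$ (or goes directly to $q$, if there is no $x_1$). So Refuter wins by playing $x_1$ whenever Prover has visited an accepting state, and $x_0$ otherwise. Each word has to follow only three paths simultaneously, and so it can be chosen of length $O(n^2m)$. ∎

We first show that this pattern is present whenever $L$ is not in DBW, and extend it to the whole Mostowski hierarchy. With $p$ colors and NBWs with $N$ states, we obtain refuters and certificates of size $O(N^{p(p+1)/2})$, and we prove a matching lower bound for every $p$ (Theorems 1 and 2). Both automata are needed: in terms of an NBW for $L$ alone, certificates may be exponential [KS21], and the decision problems are typically PSPACE-complete [SW08].

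We then turn to arbitrary classes with $\omega$-regular acceptance and structural conditions. These include weak automata, the depth hierarchy, and Emerson-Lei and superparity automata. For each fixed class, refuters are polynomial in the two NBWs and separability is in NL (Theorem 4).

Finally, we consider LTL. For each fixed class, refuters have worst-case size $2^{\Theta(|\varphi|)}$ and recognizability is PSPACE-complete (Theorem 5). Fixing the class matters: when the number of colors is part of the input and is written in binary, the problem is EXPSPACE-complete (Theorem 6).

Our proofs combine several known tools. The use of idempotent words goes back to Büchi [Büc62], and chains of idempotents were related to the parity index by Carton and Perrin [CP97]. Common patterns in two nondeterministic automata were used for the separation of finite words by piecewise testable languages [CMM13, PvRZ13]. In Section 4, we use the round-robin traversal of a tree of sets that is familiar from Muller conditions [DJW97, Zie98, CCFL23].

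## 2 Preliminaries

### 2.1 Classes and Refuters

We follow [KS21]. A *class* is a pair $\gamma=\langle L_{\rm acc},L_{\rm struct}\rangle$ of $\omega$-regular languages over a finite alphabet $A$ of annotations. A *D$\gamma$W* is a complete deterministic automaton over $\Sigma$ whose states are labeled by $A$, such that the label sequence of every run is in $L_{\rm struct}$. It accepts a word if the label sequence of its run is in $L_{\rm acc}$. We write
$$K_0=L_{\rm struct}\setminus L_{\rm acc}\qquad\text{and}\qquad K_1=L_{\rm struct}\cap L_{\rm acc}.$$

For $i\in\{0,1\}$ and $k\ge i$, the class DPW$[i,k]$ has $A=\{i,\dots,k\}$ and $L_{\rm struct}=A^\omega$. A sequence is in $L_{\rm acc}$ if the largest color that occurs in it infinitely often is odd. In particular, DBW $=$ DPW$[0,1]$.

A pair $\langle L_0,L_1\rangle$ of languages is *$\gamma$-separable* if some D$\gamma$W accepts all words in $L_0$ and no word in $L_1$. A language $L$ is *$\gamma$-recognizable* if $\langle L,\Sigma^\omega\setminus L\rangle$ is $\gamma$-separable. Refuters and certificates for $L$ are those for this pair.

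A *transducer* is $\mathcal R=\langle S,s_0,\rho,\tau\rangle$, with $S$ finite, $\rho:S\times A\to S$, and $\tau:S\to\Sigma$. Its output on a word from a state $s$ is the sequence of labels of the states it visits after $s$. We write $\mathcal R(y)$ for its output on $y$ from $s_0$. It is a *$\gamma$-refuter* for $\langle L_0,L_1\rangle$ if $\mathcal R(K_0)\subseteq L_0$ and $\mathcal R(K_1)\subseteq L_1$. The following is a consequence of finite-memory determinacy [BL69].

**Proposition 1 ([KS21]).** *A pair of $\omega$-regular languages is not $\gamma$-separable iff it has a $\gamma$-refuter.*

A *word-refuter* is defined like a refuter, except that each transition outputs a nonempty word over $\Sigma$ rather than a single letter.

For each class $\gamma$, we fix a complete deterministic automaton $\mathcal D$ over $A$ such that membership in $K_0$ and in $K_1$ depends only on the set of states that $\mathcal D$ visits infinitely often. A product of two Muller automata has this property. We assume that the initial state of $\mathcal D$ has no incoming transitions.

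The next lemma extends the translation of certificates to refuters in [KS21].

**Lemma 1.** *Fix $\gamma$. A word-refuter $\mathcal W$ with $t$ states and output words of length at most $l$ induces a refuter with $O(t\cdot l)$ states.*

*Proof.* Call two words in $A^*$ *similar* if, from every state of $\mathcal D$, they lead to the same state and enter the same set of states. This is a congruence of finite index. Fix a representative for each of its classes. Nonempty words have nonempty representatives.

The refuter maintains a state of $\mathcal W$, a queue of letters, and the class of the input read since it last called $\mathcal W$. In each round it reads a letter and updates the class. If the queue is empty, it feeds the representative of the class to $\mathcal W$, puts the response in the queue, and resets the class. It then removes the first letter from the queue and outputs it.

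The word fed to $\mathcal W$ is obtained from the input by replacing consecutive factors by similar ones. Hence it is in $K_b$ iff the input is, for $b\in\{0,1\}$, and we have a refuter. A state is determined by the state of $\mathcal W$ before the last call, the class fed in that call, a position in a response of length $O(l)$, and the current class. ∎

### 2.2 Automata

Throughout, $\mathcal A_0$ and $\mathcal A_1$ are NBWs for $L_0$ and $L_1$, with $n_0$ and $n_1$ states, and $N=\max\{n_0,n_1\}$. An NBW may have several initial states. We write $q\xrightarrow{w}q'$ if $w$ labels a path from $q$ to $q'$, and $q\overset{w}{\Longrightarrow}q'$ if it labels such a path that enters an accepting state.

Let $u\sim v$ if $u$ and $v$ induce the same two relations in both automata. This is a congruence of finite index. A word $f$ is *idempotent* if $ff\sim f$. By finiteness, there is $M\ge1$ such that $w^M$ is idempotent for all words $w$, and every multiple of $M$ has this property too. The next two lemmas are standard.

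**Lemma 2.** *Let $f$ be idempotent.*

1. *If $q\xrightarrow{f}q'$, then $q\xrightarrow{f}r\xrightarrow{f}r\xrightarrow{f}q'$ for some state $r$.*
2. *If $f$ is nonempty and $f^\omega$ is accepted from $q$, then $q\xrightarrow{f}r\overset{f}{\Longrightarrow}r$ for some state $r$.*

*Proof.* For (1), take a path from $q$ to $q'$ on $f^{N+2}\sim f$. Two of the $N+1$ states between consecutive copies of $f$ coincide. For (2), some state occurs infinitely often between copies of $f$ in an accepting run, and two of its occurrences enclose a visit to an accepting state. In both cases, all positive powers of $f$ are equivalent to $f$. ∎

A *constraint* on an unknown word $w$ is a requirement $q\xrightarrow{w}q'$ or $q\overset{w}{\Longrightarrow}q'$, for given states $q$ and $q'$. The second kind is called *accepting*.

**Lemma 3.** *Consider $c_0$ constraints in $\mathcal A_0$ and $c_1$ constraints in $\mathcal A_1$, of which $d$ in total are accepting. If they have a nonempty common solution, then they have one of length at most $2^dn_0^{c_0}n_1^{c_1}$. Its existence can be checked nondeterministically while storing one letter and $O(c_0+c_1)$ states and bits.*

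*Proof.* Take the synchronous product of one automaton per constraint. For each accepting constraint, add a bit that records a visit to an accepting state. Solutions are the labels of nonempty paths between two given vertices of this graph, which has $2^dn_0^{c_0}n_1^{c_1}$ vertices. ∎

## 3 Refuting Separability in the Mostowski Hierarchy

Consider the class DPW$[i,k]$, and let $p=k-i+1$ be its number of colors. In this section, the subscripts in $L_\ell$ and $\mathcal A_\ell$ are taken modulo 2.

A *certificate* for $\langle L_0,L_1\rangle$ is a tuple $\langle x,x_i,\dots,x_k\rangle$, with $x\in\Sigma^*$ and $x_i,\dots,x_k\in\Sigma^+$, such that for every sequence $y_0y_1\cdots$ of colors,
$$x\cdot x_{y_0}\cdot x_{y_1}\cdots\in L_\ell,\quad\text{where $\ell$ is the largest color that occurs infinitely often in the sequence.}$$
Its *length* is the sum of the lengths of its words. The following is essentially in [KS21], and we include the short proof.

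**Lemma 4.** *A refuter with $r$ states induces a certificate of length at most $(p+1)r$. For fixed $i$ and $k$, a certificate of length $l$ induces a refuter with $O(l)$ states. In particular, an $\omega$-regular pair has a certificate iff it is not DPW$[i,k]$-separable.*

*Proof.* Let $B_k$ be a reachable bottom strongly connected component (SCC) of the refuter. For $j=k-1,\dots,i$, let $B_j$ be a bottom SCC of the graph on $B_{j+1}$ that uses only inputs at most $j$. Choose $s\in B_i$, and let $x$ be the output along a shortest path to $s$. For each $j$, read $j$ from $s$ and return to $s$ by a shortest path in $B_j$ with inputs at most $j$. Let $x_j$ be the output along this cycle. The largest input on the cycle is $j$, so these words form a certificate. Each has length at most $r$.

Conversely, a certificate gives a word-refuter with two states. It answers the first color $y_0$ with $x\cdot x_{y_0}$, and every later color $j$ with $x_j$. Now apply Lemma 1. The last claim follows from Proposition 1. ∎

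### 3.1 Short Certificates

We now generalize Example 1. A *staircase* consists of nonempty words $x,x_i,\dots,x_k$ and states $q_{\ell,j}$ of $\mathcal A_\ell$, for $i\le\ell\le j\le k$, such that for all these $\ell,j$ and all colors $t$:

- **(S1)** $x$ leads from some initial state to $q_{\ell,j}$;
- **(S2)** $q_{\ell,\max\{j,t\}}\xrightarrow{x_t}q_{\ell,j}$;
- **(S3)** $q_{\ell,\ell}\overset{x_\ell}{\Longrightarrow}q_{\ell,\ell}$.

Intuitively, a run is in $q_{\ell,j}$ when the largest color that recurs forever is $\ell$ and the largest color still to come is $j$.

**Lemma 5.** *The words of a staircase form a certificate. Conversely, if there is a certificate, then there is a staircase.*

*Proof.* Consider a staircase and a sequence $y_0y_1\cdots$ whose largest recurring color is $\ell$. Let $j_m=\max\{y_m,y_{m+1},\dots\}$. Then $j_m\ge\ell$ and $j_m=\max\{j_{m+1},y_m\}$. By (S1) and (S2), $\mathcal A_\ell$ has a run on $x\cdot x_{y_0}\cdot x_{y_1}\cdots$ that is in $q_{\ell,j_m}$ just before reading $x_{y_m}$. For infinitely many $m$ we have $j_m=j_{m+1}=y_m=\ell$. By (S3), the run can be chosen accepting.

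For the converse, let $\langle x,x_i,\dots,x_k\rangle$ be a certificate. Define the idempotent words
$$f_i=x_i^M\qquad\text{and}\qquad f_j=(f_{j-1}\cdot x_j\cdot f_{j-1})^M\quad\text{for } j>i.$$
For $t\le j$, the word $f_j$ begins and ends with $f_t$. Hence
$$f_tf_j\sim f_j\sim f_jf_t\qquad\text{for all } t\le j.\tag{1}$$
Call a state $r$ a *$j$-hub* if $r\xrightarrow{f_t}r$ for all $t\le j$.

*Claim. If $r\xrightarrow{f_j}r$, then there is a $j$-hub $r'$ with $r\xrightarrow{f_j}r'\xrightarrow{f_j}r$.*

We proceed by induction on $j$. For $j=i$, take $r'=r$. For $j>i$, by (1) there are states $a$ and $b$ with
$$r\xrightarrow{f_j}a\xrightarrow{f_{j-1}}b\xrightarrow{f_j}r.$$
By Lemma 2(1) and the induction hypothesis, there is a $(j-1)$-hub $r'$ with $a\xrightarrow{f_{j-1}}r'\xrightarrow{f_{j-1}}b$. By (1), we get $r\xrightarrow{f_j}r'\xrightarrow{f_j}r$. Then also $r'\xrightarrow{f_j}r'$, so $r'$ is a $j$-hub. This proves the claim.

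Fix $\ell$. The word $f_j$ is a product of words $x_t$ with $t\le j$, and it uses $x_j$. Therefore
$$x\cdot f_k\cdot f_{k-1}\cdots f_{\ell+1}\cdot f_\ell^\omega\in L_\ell.$$
Take an accepting run of $\mathcal A_\ell$ on this word. For $\ell\le j\le k$, let $b_j$ be its state after $x\cdot f_k\cdots f_{j+1}$. Lemma 2 and the claim give $j$-hubs $q_{\ell,j}$ with
$$b_j\xrightarrow{f_j}q_{\ell,j}\xrightarrow{f_j}b_{j-1}\quad\text{for } j>\ell,\qquad\text{and}\qquad b_\ell\xrightarrow{f_\ell}q_{\ell,\ell}\overset{f_\ell}{\Longrightarrow}q_{\ell,\ell}.$$
The last cycle is accepting since it can be routed through the state given by Lemma 2(2).

These states form a staircase with the words $xf_k,f_i,\dots,f_k$. Indeed, (S3) holds by construction. For $t\le j$, (S2) holds since $q_{\ell,j}$ is a $j$-hub. For $t>j$, the word $f_tf_{t-1}\cdots f_j\sim f_t$ leads from $q_{\ell,t}$ to $q_{\ell,j}$. Finally, the word $xf_k\cdots f_j\sim xf_k$ leads from an initial state to $q_{\ell,j}$, which gives (S1). ∎

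For $b\in\{0,1\}$, let $T_b$ be the number of pairs $(\ell,j)$ with $i\le\ell\le j\le k$ and $\ell\equiv b\pmod 2$. Let $T=T_0+T_1=p(p+1)/2$.

**Theorem 1.** *Fix $i$ and $k$, and consider NBWs with $n_0$ and $n_1$ states for $L_0$ and $L_1$. Exactly one of the following holds.*

1. *The pair $\langle L_0,L_1\rangle$ is DPW$[i,k]$-separable.*
2. *The pair has a certificate of length at most $(2p+1)\cdot n_0^{T_0}n_1^{T_1}$, and a refuter with $O(n_0^{T_0}n_1^{T_1})$ states.*

*In particular, if $L$ is not in DBW, and $L$ and its complement have NBWs with $n$ and $m$ states, then $L$ has a certificate of length at most $5n^2m$ and a DBW-refuter with $O(n^2m)$ states.*

*Proof.* By Lemma 4, the two cases exclude each other. If the pair is not separable, then Lemmas 4 and 5 give a staircase. Fix its states, together with the initial states used in (S1).

Each of its words is now subject to one constraint per pair $(\ell,j)$, namely the one whose target is $q_{\ell,j}$. Condition (S3) only turns one of the constraints on $x_\ell$ into an accepting one. By Lemma 3, we can replace $x$ by a word of length at most $n_0^{T_0}n_1^{T_1}$, and each $x_t$ by a word of at most twice this length. The result is again a staircase, and hence a certificate. Lemma 4 gives the refuter. For DBWs, we have $p=2$, $T_0=2$, and $T_1=1$. ∎

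**Remark 1 [Relation with chains and flowers].** The chains of [Wag79] and the flowers of [NW98] are nested cycles in a deterministic automaton. There, all the cycles can be attached to a single state. A nondeterministic automaton may need different states for different predictions about the future, and a staircase provides one state per prediction $(\ell,j)$. We show next that all $T$ predictions are needed. ∎

### 3.2 Lower Bounds

Let $\Sigma$ consist of a set $\Delta$ of *plain* letters and of *delimiters*. Each delimiter has a color in $\{i,\dots,k\}$, and each color has at least one delimiter.

A word with infinitely many delimiters splits into *blocks*, each consisting of a *body* in $\Delta^*$ followed by a delimiter. The *level* of the word is the largest color that occurs in it infinitely often. The *horizon* of a block is the largest color that occurs in it or after it.

Consider regular *tests* $E_{\ell,j}\subseteq\Delta^*$, for $i\le\ell\le j\le k$. A word of level $\ell$ is *clean* if, for every $j$, all its blocks with horizon $j$ have their body in $E_{\ell,j}$. We define a language $L_E$ as follows.

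- A word with infinitely many delimiters is in $L_E$ iff it is clean and of even level, or not clean and of odd level.
- A word with finitely many delimiters is in $L_E$ iff $i=1$.

**Lemma 6.** *If the tests are given by deterministic finite automata (DFAs) with $m$ states in total, then $L_E$ and its complement have NBWs with at most $4m+2$ states.*

*Proof.* The NBW guesses a level $\ell$. For each block, it guesses a value $j\ge\ell$ and runs the DFA for $E_{\ell,j}$ on the body. At a delimiter of color $c$, it requires that $j=\max\{c,j'\}$, where $j'$ is the next guess. One bit records whether some test has failed. A second bit records whether the last letter was a delimiter with $c=j=\ell$.

If the second bit is set infinitely often, then the level is $\ell$ and the guesses are the horizons. Conversely, correct guesses set it infinitely often. With correct guesses, the eventual value of the first bit tells whether the word is clean.

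A state is accepting if its second bit is set and its first bit has the value required for level $\ell$, in $L_E$ or in its complement, respectively. Two more states suffice to accept the words with finitely many delimiters. ∎

**Lemma 7.** *The language $L_E$ is not in DPW$[i,k]$ iff $\bigcap_{\ell,j}E_{\ell,j}\ne\emptyset$. Moreover, for every certificate $\langle x,x_i,\dots,x_k\rangle$ for $L_E$, the intersection contains a word shorter than $x_i$.*

*Proof.* Let $L_0=L_E$, and let $L_1$ be its complement. If $u$ is in the intersection, let $x=\epsilon$, and let $x_j$ be $u$ followed by a delimiter of color $j$. All infinite products of these words are clean, so they form a certificate.

Conversely, consider a certificate. Since $x\cdot x_i^\omega\in L_i$, the word $x_i$ contains a delimiter. Let $u$ be the word in $x_ix_i$ that lies strictly between the last delimiter of the first copy and the first delimiter of the second copy. Then $|u|<|x_i|$. We show that $u$ passes all tests.

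Let $z_i=x_i$, and let $z_j=z_{j-1}z_{j-1}x_j$ for $j>i$. Let $c_j$ be the largest color in $z_j$, so $c_{j-1}\le c_j$. Assume that $c_{j-1}=c_j=c$, and consider
$$w=x\cdot z_j^\omega\in L_j\qquad\text{and}\qquad w'=x\cdot z_jz_j\cdot z_{j-1}^\omega\in L_{j-1}.$$
Both words have level $c$. The blocks that end within $x$ are the same in both, with the same horizons. All other blocks have horizon $c$, and the first of them is the same in both words.

The bodies of the remaining blocks of $w$ are exactly the words that lie between consecutive delimiters in $z_jz_j$. The same holds for $w'$. Indeed, each remaining body of $w'$ lies between consecutive delimiters in $z_jz_jz_{j-1}$ or in $z_{j-1}z_{j-1}$, and both are prefixes of $z_j^\omega$. Hence $w$ is clean iff $w'$ is, so $w\in L_E$ iff $w'\in L_E$. This is a contradiction.

Thus $i\le c_i<\dots<c_k\le k$, and so $c_j=j$ for all $j$. Now fix $\ell$, and consider
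$$x\cdot z_k\cdots z_{\ell+1}\cdot z_\ell^\omega.$$
This word is in $L_\ell$ and has level $\ell$, so it is clean. For $j>\ell$, the factor $z_j$ begins with $x_ix_i$ and contains the color $j$ later on, and no larger color follows. So the word has a block with body $u$ and horizon $j$. The suffix $z_\ell^\omega$ contains such a block with horizon $\ell$. Hence $u\in E_{\ell,j}$ for all $j\ge\ell$. ∎

**Theorem 2.** *Fix $i$ and $k$. For all sufficiently large $N$, there is a language $L$ not in DPW$[i,k]$, over an alphabet with $p+1$ letters, such that $L$ and its complement have NBWs with at most $N$ states, and all certificates and refuters for $L$ have size $\Omega(N^{p(p+1)/2})$.*

*Proof.* For large $N$, there are $T$ distinct primes $m_{\ell,j}$ between $N/(10T)$ and $N/(5T)$. Let $\Delta=\{a\}$ and
$$E_{\ell,j}=\{a^t: m_{\ell,j}\text{ divides }t+1\}.$$
By Lemma 6, the NBWs have at most $4N/5+2\le N$ states. The intersection of the tests is nonempty, and its shortest word has length $\prod m_{\ell,j}-1$. By Lemma 7, the language $L_E$ is not in DPW$[i,k]$, and every certificate has length at least $(N/(10T))^T$. By Lemma 4, every refuter has at least $(N/(10T))^T/(p+1)$ states. ∎

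### 3.3 Complexity

**Theorem 3.** *Deciding whether the languages of two NBWs are DPW$[i,k]$-separable is in NL for fixed $k$. When $k$ is given in unary as part of the input, the problem is PSPACE-complete, even if the two NBWs are promised to complement each other.*

*Proof.* To establish inseparability, guess the states of a staircase and the initial states for (S1). Then check the existence of each of its words by Lemma 3. This requires storing one letter and $O(T)$ states and bits. The upper bounds follow from NL $=$ coNL and NPSPACE $=$ PSPACE.

Deciding whether given DFAs $\mathcal B_0,\dots,\mathcal B_k$ accept a common word is PSPACE-complete [Koz77]. Let $i=0$ and $E_{\ell,\ell}=L(\mathcal B_\ell)$, and let all other tests be $\Delta^*$. Lemmas 6 and 7 give the reduction. ∎

## 4 Other Classes of Deterministic Automata

We now fix an arbitrary class $\gamma$. We construct a graph $G$ that depends only on $\gamma$, and show that inseparability is always witnessed by a labeling of its edges with words.

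### 4.1 A Graph for the Class

A *loop* of $\mathcal D$ is the set of states visited by some nonempty closed walk. A loop has *type* $b\in\{0,1\}$ if it is the set of states visited infinitely often on some word in $K_b$. Some loops may have no type.

We define a finite tree with *outer* and *inner* nodes. Each node $v$ has a state $d_v$ of $\mathcal D$ and a set $F_v$, which is either empty or a loop containing $d_v$.

- The root is outer, and its state is the initial state of $\mathcal D$.
- For an outer node $v$, the set $F_v$ is the SCC of $d_v$ if $d_v$ lies on a cycle, and is empty otherwise. In particular, it is empty for the root.
- An outer node $v$ has an outer child $u$ with $d_u=d$ for each state $d\notin F_v$ that is a successor of a state in $F_v\cup\{d_v\}$.
- Every node $v$ has an inner child $u$ with $F_u=F$ for each loop $F\subsetneq F_v$. The state $d_u\in F$ is arbitrary.

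The tree is finite, since outer children lie in later SCCs and inner children have smaller sets. The *region* of $v$ consists of $v$, its inner children, their inner children, and so on.

The graph $G$ has the nodes of the tree as its vertices, and three kinds of edges:

- $\mathrm{down}_u$, from the parent of $u$ to $u$, for each node $u$ other than the root;
- $\mathrm{up}_u$, from $u$ to its parent, for each inner node $u$;
- $\mathrm{stay}_v$, from $v$ to itself, for each node $v$ with $F_v\ne\emptyset$.

An infinite walk *settles at $v$* if it eventually remains in the region of $v$ and takes $\mathrm{stay}_v$ infinitely often.

**Lemma 8.** *There is a finite-state machine $\Theta$, depending only on $\gamma$, that answers each letter of a word $y\in A^\omega$ with a nonempty sequence of edges, such that the edges form a walk from the root. The walk settles at a node $v$ for which $F_v$ is the set of states that $\mathcal D$ visits infinitely often on $y$.*

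*Proof.* The machine stores the state of $\mathcal D$, a current node, and for each node with inner children a pointer to one of them. Let $o$ be the outer node whose region contains the current node. We maintain the invariant that the state of $\mathcal D$ is in $F_o\cup\{d_o\}$. When the next letter takes $\mathcal D$ to a state $d$, the machine proceeds as follows.

1. If $d\notin F_o$, it climbs to $o$ and descends to the outer child with state $d$.
2. If $d\in F_o$, it climbs to the nearest node $v$ with $d\in F_v$, possibly the current node, and takes $\mathrm{stay}_v$. If $v$ has inner children, it then advances the pointer of $v$ cyclically and descends to the indicated child.

Case 1 occurs only finitely often. Let $v$ be a node of least depth for which $\mathrm{stay}_v$ is taken infinitely often. Eventually, leaving the region of $v$ would require taking the stay edge of a proper ancestor. So the walk settles at $v$.

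Let $F$ be the set of states visited infinitely often. From some point on, each state of the run belongs to $F_u\subseteq F_v$ for some $u$ in the region of $v$. Hence $F\subseteq F_v$. If the inclusion is strict, then $F=F_u$ for an inner child $u$ of $v$. The pointer of $v$ advances infinitely often, so the walk descends to $u$ at a time after which $\mathcal D$ remains in $F$. It then never climbs above $u$, contradicting the choice of $v$. ∎

### 4.2 Certifying D$\gamma$W-Refutation

A *labeling* $h$ maps each edge of $G$ to a word in $\Sigma^+$, and is extended to walks by concatenation. We define, from the leaves upward, when a state $q$ of an NBW is *$v$-stable*. If $F_v=\emptyset$, then all states are $v$-stable. Otherwise, we require that $q\xrightarrow{h(\mathrm{stay}_v)}q$, and that for each inner child $u$ of $v$ there is a $u$-stable state $q'$ with
$$q\xrightarrow{h(\mathrm{down}_u)}q'\xrightarrow{h(\mathrm{up}_u)}q.$$

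A closed walk at $v$ within its region splits into stay edges of $v$ and excursions into the regions of its inner children. Hence, by induction,
$$q\xrightarrow{h(\pi)}q\quad\text{for every $v$-stable $q$ and every closed walk $\pi$ at $v$ within its region.}\tag{2}$$

The labeling is *good* if the following holds for each $b\in\{0,1\}$ and each node $v$ such that $F_v$ has type $b$. Let $v_0,\dots,v_m=v$ be the branch from the root to $v$. Then $\mathcal A_b$ has states $q_0,\dots,q_m$ such that $q_0$ is initial, each $q_t$ is $v_t$-stable, and
$$q_0\xrightarrow{h(\mathrm{down}_{v_1})}q_1\ \cdots\ q_{m-1}\xrightarrow{h(\mathrm{down}_{v_m})}q_m\overset{h(\mathrm{stay}_v)}{\Longrightarrow}q_m.$$

**Lemma 9.** *If $h$ is good, then applying $h$ to the outputs of $\Theta$ yields a word-refuter for $\langle L_0,L_1\rangle$. Conversely, if the pair has a $\gamma$-refuter, then there is a good labeling.*

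*Proof.* Let $h$ be good and let $y\in K_b$. By Lemma 8, the walk on $y$ settles at a node $v$ such that $F_v$ has type $b$. Cut the walk at the last traversal of each down edge on the branch to $v$:
$$\pi_0\cdot\mathrm{down}_{v_1}\cdot\pi_1\cdots\mathrm{down}_{v_m}\cdot\pi_m.$$
For $t<m$, the walk $\pi_t$ is closed at $v_t$ and never climbs above it. It does not enter an outer child of $v_t$, as there is no way back. So it remains in the region of $v_t$. Similarly, $\pi_m$ is an infinite product of closed walks at $v$ within its region, infinitely many of which are $\mathrm{stay}_v$. By (2) and the definition of a good labeling, $\mathcal A_b$ accepts the image of the walk under $h$.

For the converse, let $\mathcal R=\langle S,s_0,\rho,\tau\rangle$ be a refuter. Replacing $M$ by a multiple, we may assume that for every $w\in A^*$, the words $w^M$ and $w^{2M}$ induce the same function on $S$.

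*Input words.* We define words $e_v\in A^*$ from the leaves upward. If $F_v=\emptyset$, then $e_v=\epsilon$. Otherwise, choose a nonempty word $w_v$ that takes $\mathcal D$ from $d_v$ to itself, visits exactly the states in $F_v$, and contains, for each inner child $u$, a factor $e_u^3$ that is read from $d_u$. This is possible since $F_v$ is a loop that contains each $F_u$. Let $e_v=w_v^{M^2}$.

For an inner child $u$ of $v$, write $e_v=a_u\cdot e_u^3\cdot a'_u$, where $a_u$ takes $\mathcal D$ from $d_v$ to $d_u$. For an outer child $u$, let $a_u$ be any nonempty word that takes $\mathcal D$ from $d_v$ to $d_u$.

*Output words.* We assign states of $\mathcal R$ to the nodes from the root downward. The root gets $s_0$, and a child $u$ of $v$ gets $s_u=\rho(s_v,a_ue_u)$. Define:

- $f_v$, the output on $e_v$ from $s_v$;
- $g_u$, the output on $a_ue_u$ from $s_v$, for a child $u$ of $v$;
- $g'_u$, the output on $a'_u$ from $s_u$, for an inner node $u$.

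If $F_v\ne\emptyset$, then $w_v^M$ fixes $s_v$, by the choice of $M$. Thus $e_v$ fixes $s_v$, and $f_v$ is an $M$-th power, hence idempotent. Both facts are trivial if $F_v=\emptyset$. For an inner child $u$ of $v$, we get
$$f_v=g_u\cdot f_uf_u\cdot g'_u.\tag{3}$$
We define the labeling as follows, where $v$ is the parent of $u$:
$$h(\mathrm{stay}_v)=f_v,\qquad h(\mathrm{down}_u)=f_v\,g_u\,f_u,\qquad h(\mathrm{up}_u)=f_u\,g'_u.$$
All these words are nonempty.

*Stability.* We show by induction from the leaves that $q\xrightarrow{f_v}q$ implies that $q$ is $v$-stable. Let $u$ be an inner child of $v$. Traversing the cycle twice and using (3), we find states $r_1$ and $r_2$ with
$$q\xrightarrow{f_vg_u}r_1\xrightarrow{f_uf_u}r_2\xrightarrow{g'_u}q.$$
Lemma 2(1) gives a state $q'$ with $r_1\xrightarrow{f_u}q'\xrightarrow{f_u}q'\xrightarrow{f_u}r_2$. By induction, $q'$ is $u$-stable, and it has the two paths required in the definition.

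*Goodness.* Let $F_v$ have type $b$, and let $v_0,\dots,v_m$ be the branch to $v$. On the input
$$a_{v_1}e_{v_1}^3\cdots a_{v_{m-1}}e_{v_{m-1}}^3\cdot a_{v_m}e_{v_m}^\omega,$$
the automaton $\mathcal D$ visits exactly $F_v$ infinitely often. So this input is in $K_b$, and the response
$$g_{v_1}f_{v_1}^2\cdots g_{v_{m-1}}f_{v_{m-1}}^2\cdot g_{v_m}f_{v_m}^\omega$$
of $\mathcal R$ has an accepting run in $\mathcal A_b$. Let $q_0$ be its initial state. For $0<t<m$, apply Lemma 2(1) to the part of the run on $f_{v_t}^2$, and call the resulting state $q_t$. Apply Lemma 2(2) to the part on $f_{v_m}^\omega$ to obtain $q_m$.

Each $q_t$ has a cycle labeled $f_{v_t}$, so it is $v_t$-stable, and the cycle at $q_m$ is accepting. Finally, the word $f_{v_{t-1}}g_{v_t}f_{v_t}=h(\mathrm{down}_{v_t})$ leads from $q_{t-1}$ to $q_t$, where we use $f_{v_0}=\epsilon$. Hence $h$ is good. ∎

**Theorem 4.** *For every class $\gamma$ there is a constant $c$ such that the following holds. If the languages of two NBWs with at most $N$ states are not $\gamma$-separable, then they have a $\gamma$-refuter with $O(N^c)$ states. Moreover, deciding $\gamma$-separability of two NBWs is in NL.*

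*Proof.* By Proposition 1 and Lemmas 1 and 9, the pair is not separable iff there is a good labeling. Unfolding the definition of stability, a labeling is good iff there is a tuple of states, some of them required to be initial, that satisfies a list of constraints. Each constraint concerns the label of a single edge. The lengths of the tuple and of the list depend only on $\gamma$.

Fix a good labeling and such a tuple. By Lemma 3, each label can be replaced by one of length $O(N^c)$, where $c$ is the length of the list, and the labeling remains good. As $\Theta$ is fixed, we obtain a word-refuter with a constant number of states and output words of length $O(N^c)$. Lemma 1 gives the refuter.

To establish inseparability, guess the tuple and check the existence of each label by Lemma 3. Only a constant number of states and one letter are stored. Since NL $=$ coNL, we are done. ∎

## 5 Languages Given by LTL Formulas

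The size $|\varphi|$ of an LTL formula is the number of its distinct subformulas. We use two known facts.

- A formula $\varphi$ has an NBW whose states are strings of length $O(|\varphi|)$, and whose initial states, accepting states, and transitions can be recognized in polynomial time [VW94].
- Satisfiability of LTL is PSPACE-complete [SC85].

**Theorem 5.** *Fix a class $\gamma$ with $L_{\rm struct}\ne\emptyset$.*

1. *Deciding whether an LTL formula is $\gamma$-recognizable is PSPACE-complete, and so is deciding whether two LTL formulas are $\gamma$-separable.*
2. *A formula $\varphi$ that is not $\gamma$-recognizable has a $\gamma$-refuter with $2^{O(|\varphi|)}$ states. For some family of such formulas, all $\gamma$-refuters have $2^{\Omega(|\varphi|)}$ states.*
3. *For $\gamma=$ DPW$[i,k]$, the bounds in (2) hold also for the length of certificates.*

*Proof.* For the upper bounds, apply Theorem 4 to the NBWs for $\varphi$ and $\neg\varphi$, or for the two given formulas. Its algorithm stores only a constant number of states and one letter. So it runs in nondeterministic polynomial space without constructing the NBWs.

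For the lower bounds, we may assume that $K_0\ne\emptyset$. Otherwise, we complement $L_{\rm acc}$ and negate the formulas, which exchanges $K_0$ with $K_1$ and $L_0$ with $L_1$. Fix an ultimately periodic word $uv^\omega\in K_0$. The D$\gamma$W that produces this annotation on all inputs recognizes the empty language.

Choose $k$ such that $L_{\rm acc}$ is in DPW$[0,k]$. By composition, all $\gamma$-recognizable languages are in DPW$[0,k]$. Let $\chi$ be a formula over propositions $c_1,\dots,c_k$ stating that the largest $j$ with $\mathbf{GF}c_j$ is even, where $j=0$ if there is none. It has the DPW$[0,k]$-certificate $\langle\epsilon,\emptyset,\{c_1\},\dots,\{c_k\}\rangle$, so it is not $\gamma$-recognizable.

Let $\psi$ be a formula over other propositions. If $\psi$ is unsatisfiable, then $\psi\wedge\chi$ is $\gamma$-recognizable. If $\psi$ is satisfiable, it has an ultimately periodic model. A D$\gamma$W for $\psi\wedge\chi$ would then give one for $\chi$, by supplying this model from a finite counter. So $\psi\wedge\chi$ is $\gamma$-recognizable iff $\psi$ is unsatisfiable, which proves (1).

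For (2), consider the satisfiable formula
$$\psi_n=\mathbf G\Big((b_1\oplus\mathbf Xb_1)\wedge\bigwedge_{1\le j<n}\big((b_{j+1}\oplus\mathbf Xb_{j+1})\leftrightarrow(b_j\wedge\neg\mathbf Xb_j)\big)\Big),$$
where $\oplus$ is exclusive or. It has size $O(n)$ and states that the binary number $b_n\cdots b_1$ is incremented modulo $2^n$ in each step. The response of an $r$-state refuter for $\psi_n\wedge\chi$ to $uv^\omega$ is a model of $\psi_n$. It is ultimately periodic, with a period of at most $r|v|$, and this period must be a multiple of $2^n$. Hence $r\ge2^n/|v|$.

Finally, (3) follows from (2) and Lemma 4. ∎

An LTL formula $\varphi$ is DBW-recognizable iff $\forall\varphi$ is expressible in the alternation-free $\mu$-calculus [KV05], and iff $\forall\varphi$ is expressible in CTL with past [BDMMP26]. We thus have the following.

**Corollary 1.** *Given an LTL formula $\varphi$, it is PSPACE-complete to decide whether $\varphi$ is DBW-recognizable, whether $\forall\varphi$ is expressible in the alternation-free $\mu$-calculus, and whether $\forall\varphi$ is expressible in CTL with past.*

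We conclude with the case where the index is part of the input.

**Theorem 6.** *Given an LTL formula $\varphi$ and an index $k$, deciding whether $\varphi$ is in DPW$[0,k]$ is PSPACE-complete for $k$ in unary, and EXPSPACE-complete for $k$ in binary.*

*Proof.* The algorithm of Theorem 3 uses space polynomial in $k$ and $|\varphi|$, which gives both upper bounds. Hardness for unary $k$ follows from Theorem 5.

For binary $k$, we reduce from the following EXPSPACE-complete tiling problem [vEB97]. We are given a set of tiles, horizontal and vertical compatibility relations $H$ and $V$, a first tile, a last tile, and a number $n$ in unary. The question is whether some grid with $2^n$ columns and a positive number of rows has a compatible tiling that, read row by row, begins with the first tile and ends with the last.

We use Lemma 7 with $i=0$ and $k=2^n-1$. The propositions are $\#,b_1,\dots,b_n$, and one proposition per tile. The *number* of a letter is $b_n\cdots b_1$, read in binary. The letters that contain $\#$ are the delimiters, and their color is their number. For $j>\ell$, let $E_{\ell,j}=\Delta^*$. Let $E_{\ell,\ell}$ consist of the nonempty bodies in which:

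- each letter carries exactly one tile, and the numbers run through $0,\dots,k$ a whole number of times;
- the first and last tiles are as required, and each row respects $H$;
- column $\ell$ respects $V$.

The tests have a common word iff there is a tiling. It remains to express $L_E$ by a formula of polynomial size. For $t=n,\dots,1$, let
$$\beta_t=\mathbf{GF}\Big(\#\wedge b_t\wedge\bigwedge_{s>t}(b_s\leftrightarrow\beta_s)\Big).$$
On a word of level $\ell$, the formula $\beta_t$ holds, at any position, iff bit $t$ of $\ell$ is 1. Therefore, the formulas
$$\mathit{eq}=\bigwedge_t(b_t\leftrightarrow\beta_t)\qquad\text{and}\qquad\mathit{le}=\neg\bigvee_t\Big(b_t\wedge\neg\beta_t\wedge\bigwedge_{s>t}(b_s\leftrightarrow\beta_s)\Big)$$
state that the number of the current letter is equal to $\ell$, and at most $\ell$, respectively.

We construct a formula $\theta$ that holds at the start of a block iff its body is in $E_{\ell,\ell}$. The first two items above are conditions on the first letter and on adjacent letters up to the next delimiter, with increments expressed as in $\psi_n$. The third item is expressed by the following formula, in which $\sigma$ and $\sigma'$ range over tiles:
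$$\Big(\bigwedge_{\sigma}\Big((\mathit{eq}\wedge\sigma)\to\mathbf X\big(\neg\mathit{eq}\ \mathbf U\ (\#\vee(\mathit{eq}\wedge\textstyle\bigvee_{(\sigma,\sigma')\in V}\sigma'))\big)\Big)\Big)\ \mathbf U\ \#.$$

A block has horizon $\ell$ iff $\mathbf G(\#\to\mathit{le})$ holds at its start. So, with $\kappa=(\mathbf G(\#\to\mathit{le}))\to\theta$, the language $L_E$ is defined by
$$\mathbf{GF}\#\ \wedge\ \big((\kappa\wedge\mathbf G(\#\to\mathbf X\kappa))\leftrightarrow\neg\beta_1\big).$$
This formula has polynomially many distinct subformulas. By Lemma 7, it is not in DPW$[0,k]$ iff there is a tiling. ∎

## 6 Discussion and Directions for Future Research

We showed that refuting membership in a fixed class of deterministic automata does not require determinization. Once nondeterministic automata for both sides are available, a bounded number of their runs suffices to certify Refuter's victory. This is why, for LTL, recognizability has the same complexity as satisfiability, although the deterministic automaton, when it exists, may be doubly exponential [KV05].

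For the Mostowski hierarchy, we determined the exact exponent. The constant in Theorem 4 comes from a tree that lists all chains of loops, and we made no attempt to optimize it. It would be interesting to find the exact exponents for the depth hierarchy and for superparity automata.

Finally, the reduction in Theorem 6 relies on the sharing of subformulas in the $\beta_t$. All our other results hold also when the size of a formula is its length as a string. We do not know whether EXPSPACE-hardness holds for this measure.
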